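\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\EXP}{\textsc{ExpTime}}

\title{\bf Fixed points over several topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that \emph{polytopological PDL}, in which each agent is interpreted by the \emph{Cantor derivative} of its own topology, is decidable. This was conjectured by Di\'eguez and Fern\'andez-Duque, who showed that the logic lacks the finite model property. Our result covers the full \emph{$\mu$-calculus}, assumes no separation axiom, and gives the exact complexity: with two or more agents, satisfiability is \EXP-complete. The main step shows that the topologies of any model can be coarsened to \emph{Alexandroff topologies} without changing the truth set of a given sentence. We also show that the two extensions about which these authors ask are undecidable. With \emph{weakly transitive closure}, satisfiability is $\Sigma^1_1$-hard for two agents. With \emph{joins of topologies}, that is, distributed knowledge, it is undecidable for three.
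\end{abstract}

\section{Introduction}

Alice holds an even integer, Bob holds an odd one, and it is common knowledge that the two numbers are adjacent. Each sees only their own number. Call a state \emph{high} if Alice has the larger number, and \emph{low} otherwise. In a high state, every \emph{other} state that Alice considers possible is low, and there is such a state. The same holds with high and low exchanged, and also for Bob. Suppose now that we forget the numbers and keep only these assertions. They still force each agent to hesitate between exactly two states. Each agent therefore defines an involution, and by alternating the two involutions we can move both forwards and backwards through the states.

The word responsible for this is ``other''. If an agent's evidence is modelled by a topology, then ``$\varphi$ holds in all other states compatible with some true evidence'' is the dual of the Cantor derivative, the operation that sends a set to its set of limit points. This interpretation of modal logic goes back to McKinsey and Tarski~\cite{MT}. Its logic is the logic {\bf wK4} of weakly transitive relations~\cite{Esakia}. Common knowledge is a fixed point, and in a topological space its computation may take transfinitely many steps~\cite{BS}.

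For a \emph{single} topology, Baltag, Bezhanishvili and Fern\'andez-Duque~\cite{BBF} proved that the $\mu$-calculus with the derivative has the finite model property and is decidable. For several agents, fixed point logics over the usual classes of Kripke frames are studied in~\cite{Aceto}. Di\'eguez and Fern\'andez-Duque~\cite{DF} introduced {\bf PDL} over several topologies. They proved it decidable for closure operators, and for derivatives of $T_D$ spaces, by translating it into ordinary {\bf PDL}. These translations use transitivity, which fails for the derivative of a general space. By means of the involutions above they showed that the finite model property fails as well. They conjectured that the general logic is nevertheless decidable. They also asked whether decidability extends to the \emph{weakly transitive closure} of programs and to \emph{joins} of topologies.

We prove the conjecture, for the whole $\mu$-calculus and with optimal complexity (Theorem~\ref{thm:main}), and we show that both extensions are undecidable (Theorems~\ref{thm:sharp} and~\ref{thm:three}). The first difficulty is that a derivative need not preserve infinite unions, so it need not come from a relation. We show that the sets needed to verify a sentence can be arranged in finitely many well-ordered chains, and that on such chains a relation can replace the topology. The second difficulty is that the relation cannot be unravelled in the usual way, because a point that sees a copy of itself may satisfy different formulas. We keep a few points of each cluster together and let an automaton walk among them.

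Several ingredients are standard. These are signatures for parity games~\cite{SE,EJ,Wal}, the choice of two witnesses per formula, familiar from the difference modality~\cite{dR}, two-way automata~\cite{Vardi}, and tiling problems~\cite{Berger,Harel}. The use of uniqueness conditions to force a grid is known from logics with nominals and counting, e.g.~\cite{BP}.

Section~\ref{sec:logic} defines the logic and its evaluation game. Section~\ref{sec:coarse} passes from topologies to preorders, and Section~\ref{sec:decide} gives the decision procedure. Section~\ref{sec:undec} treats the two extensions. We end with the questions that remain.

\section{The logic of polytopological spaces}\label{sec:logic}

The \emph{Cantor derivative} of a topology $\tau$ on $X$ is the operator
\[
d_\tau Y:=\{x\in X\mid \text{every neighbourhood of $x$ meets } Y\setminus\{x\}\}.
\]
More generally, a \emph{derivative operator} is a map $d:\mathcal P(X)\to\mathcal P(X)$ that preserves finite unions, including the empty one, and satisfies $ddY\subseteq Y\cup dY$. Then $Y\mapsto Y\cup dY$ is the closure operator of a topology $\tau$. Splitting $Y$ into $Y\setminus\{x\}$ and $Y\cap\{x\}$ gives
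\begin{equation}\label{eq:loops}
dY=d_\tau Y\cup(Y\cap R),\qquad\text{where } R=\{x\mid x\in d\{x\}\}.
\end{equation}
Conversely, this formula defines a derivative operator for every topology $\tau$ and every $R\subseteq X$.

\begin{definition}\em
A \emph{derivative model} consists of a set $X$, a derivative operator $d_a$ for each agent $a$ in a finite set $\Ag$, and a set $\sem p\subseteq X$ for each atom $p$. We write $\tau_a$ for the topology of $d_a$. The model is \emph{topological} if each $d_a$ is the Cantor derivative of $\tau_a$.
\end{definition}

A topological model is \emph{Alexandroff} if each $\tau_a$ consists of the upsets of a preorder $\preceq_a$. In that case $x\in d_aY$ iff $x\preceq_a y$ for some $y\in Y\setminus\{x\}$. The model is \emph{monadic} if these preorders are equivalence relations. Allowing arbitrary sets $R$ in eq.~(\ref{eq:loops}) over Alexandroff topologies gives exactly the \emph{weakly transitive Kripke models}, those in which the reflexive closure of each relation is transitive.

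\paragraph{Programs.}
The formulas and programs of polytopological {\bf PDL}~\cite{DF} are
\[
\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia\alpha\varphi,
\qquad
\alpha::=a\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*.
\]
Programs denote operators on $\mathcal P(X)$. We put $\sem a=d_a$, $\sem{\alpha;\beta}Y=\sem\alpha(\sem\beta Y)$ and $\sem{\alpha\cup\beta}Y=\sem\alpha Y\cup\sem\beta Y$. The set $\sem{\alpha^*}Y$ is the least $Z\supseteq Y$ with $\sem\alpha Z\subseteq Z$. Finally $\sem{\dia\alpha\varphi}=\sem\alpha\sem\varphi$, and $[\alpha]$ abbreviates $\neg\dia\alpha\neg$. Thus $[a^*]$ is the interior operator of $\tau_a$, and \emph{common knowledge} is $C\varphi:=[(\bigcup_{a\in\Ag}a)^*]\varphi$.

\paragraph{Fixed points.}
The formulas of the \emph{polytopological $\mu$-calculus} are
\[
\varphi::=\top\mid\bot\mid p\mid\neg p\mid Z\mid\varphi\vee\varphi\mid\varphi\wedge\varphi
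\mid\Diamond_a\varphi\mid\Box_a\varphi\mid\mu Z.\varphi\mid\nu Z.\varphi.
\]
Here $\Diamond_a$ denotes $d_a$, $\Box_a$ denotes its dual, and $\mu,\nu$ denote least and greatest fixed points. Negation of sentences is defined by duality. In a topological model,
\begin{equation}\label{eq:box}
x\in\Box_aY\quad\Longleftrightarrow\quad x\in\Int_a(Y\cup\{x\}).
\end{equation}
We assume that distinct fixed point subformulas bind distinct variables. The \emph{size} of a sentence is its number of distinct subformulas. The usual translation of {\bf PDL}, which takes $\dia{\alpha^*}\varphi$ to $\mu Z.(\varphi\vee\dia\alpha Z)$, has linear size.

\paragraph{Removing reflexive points.}
Take a fresh atom $r_a$ for each agent. Let $\varphi^\circ$ result from $\varphi$ by the replacements
\begin{equation}\label{eq:circ}
\Diamond_a\psi\ \mapsto\ \Diamond_a\psi\vee(r_a\wedge\psi),
\qquad
\Box_a\psi\ \mapsto\ \Box_a\psi\wedge(\neg r_a\vee\psi).
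\end{equation}
This translation also has linear size. By eq.~(\ref{eq:loops}), $\varphi$ has a derivative model iff $\varphi^\circ$ has a topological model. Likewise, $\varphi$ has a weakly transitive Kripke model iff $\varphi^\circ$ has an Alexandroff model.

\paragraph{The evaluation game.}
We view a sentence as a graph whose nodes are its subformulas, as in~\cite{Wilke,KMV}. Each node points to its immediate subformulas, and each variable points to the body of its binder. Every node $q$ has a \emph{priority} $\Omega(q)$. Variables bound by $\mu$ have odd priorities and those bound by $\nu$ have even ones, with smaller priorities for outer binders. The remaining nodes have a larger priority than all variables.

Verifier and Falsifier play on pairs $(q,x)$ with $x\in X$.
\begin{itemize}
\item At a literal or a constant, Verifier wins iff it is true at $x$.
\item At a disjunction Verifier chooses a successor of $q$, and at a conjunction Falsifier does. At a binder or a variable the play moves to the only successor. The point $x$ stays the same.
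\item At $q=\Diamond_aq'$ Verifier chooses a set $Y$ with $x\in\Diamond_aY$, and at $q=\Box_aq'$ a set $Y$ with $x\in\Box_aY$. Falsifier then chooses $y\in Y$, and the play continues from $(q',y)$.
\end{itemize}
A player who cannot move loses. Verifier wins an infinite play iff the least priority that occurs infinitely often is even. The adequacy theorem says that $x\in\sem\varphi$ iff Verifier has a winning strategy from $(\varphi,x)$. It holds for arbitrary monotone modal operators, see e.g.~\cite{CKP}. We call a position \emph{winning} if it is winning for Verifier.

\begin{lemma}\label{lem:nested}
Verifier has a positional strategy that wins from all winning positions and has the following property. For each modal node $q$, the sets $Y(q,x)$ that she chooses at the winning positions $(q,x)$ form a chain that is well-ordered by inclusion.
\end{lemma}

\begin{proof}
Give the intermediate positions $(q,Y)$ an even priority larger than all others. Consider tuples of ordinals indexed by the odd priorities, ordered lexicographically. Write $s\rhd_i t$ if, after both tuples are cut down to the indices $\leq i$, the first is at least the second, and strictly greater when $i$ is odd.

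The signature theorem for parity games~\cite{SE,EJ,Wal} assigns a tuple $\rho(u)$ to each winning position $u$ so that the following holds. If $u$ belongs to Verifier then some move, and if it belongs to Falsifier then every move, leads to a winning position $u'$ with $\rho(u)\rhd_{\Omega(u)}\rho(u')$.

At disjunctions let Verifier make such a move. At a modal node $q$ with successor $q'$ let her choose
\[
Y(q,x):=\{y\mid (q',y)\text{ is winning and }\rho(q,x)\rhd_{\Omega(q)}\rho(q',y)\}.
\]
The theorem supplies a legal choice $Y$ with $\rho(q,x)\rhd_{\Omega(q)}\rho(q,Y)\geq\rho(q',y)$ for all $y\in Y$. Hence $Y\subseteq Y(q,x)$, and $Y(q,x)$ is legal by monotonicity.

Plays that follow this strategy stay in winning positions. If the least priority occurring infinitely often in such a play were an odd number $i$, then the tuples cut down at $i$ would eventually never increase and would decrease infinitely often. This is impossible, so the strategy wins.

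Finally, each set $\{t\mid s\rhd_i t\}$ is an initial segment of the lexicographic order. For fixed $q$ the sets $Y(q,x)$ are inverse images of such segments under the one map $y\mapsto\rho(q',y)$. They are therefore well-ordered by inclusion.
\end{proof}

\section{The Alexandroff coarsening of a model}\label{sec:coarse}

Making a topology coarser enlarges its derivative, so it does no harm to Verifier's moves at diamonds. By eq.~(\ref{eq:box}), her moves at boxes survive if certain sets $\Int(Y\cup\{x\})$ remain open. These sets need not form a chain, but they behave well under infinite intersections.

\begin{lemma}\label{lem:chain}
Let $\mathcal C$ be a family of subsets of a topological space $X$ that is well-ordered by inclusion, and let
\[
\mathcal O(\mathcal C):=\{\Int(Y\cup\{x\})\mid Y\in\mathcal C,\ x\in X\}.
\]
For each $y\in X$, the intersection of all members of $\mathcal O(\mathcal C)$ that contain $y$ is a neighbourhood of $y$.
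\end{lemma}

\begin{proof}
Consider the pairs $(Y,x)$ with $y\in\Int(Y\cup\{x\})$. Call such a pair \emph{plain} if $y\in\Int Y$, and \emph{exceptional} otherwise. If there are plain pairs, let $Y_0$ be the least set occurring in one. The open sets given by plain pairs all contain the neighbourhood $\Int Y_0$ of $y$.

Let $(Y,x)$ be exceptional. Then $x\notin Y$. Moreover every neighbourhood $V$ of $y$ contains $x$, since otherwise $V\cap\Int(Y\cup\{x\})$ would be a neighbourhood of $y$ inside $Y$.

Now take exceptional pairs $(Y,x)$ and $(Y',x')$ with $Y\subseteq Y'$. The neighbourhood $Y\cup\{x\}$ of $y$ contains $x'$, and $x'\notin Y'$. Hence $x'=x$. So all exceptional pairs have the same second component, and the one with the least first component gives the least open set.

The intersection in the statement thus contains the intersection of at most two neighbourhoods of $y$.
\end{proof}

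\begin{theorem}[Coarsening]\label{thm:coarse}
For every topological model and every sentence $\varphi$ of the $\mu$-calculus there are Alexandroff topologies $\tau'_a\subseteq\tau_a$ such that replacing each $\tau_a$ by $\tau'_a$ leaves $\sem\varphi$ unchanged.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nested} to $\varphi$ and to its negation. For each $\Box_a$-node $q$ of either sentence let $\mathcal C_q$ be the chain of the sets $Y(q,x)$. Let $\mathcal O_a$ be the union of the finitely many families $\mathcal O(\mathcal C_q)$, with interiors taken in $\tau_a$. Define a preorder by
\[
x\preceq_a y\quad\Longleftrightarrow\quad\text{every member of $\mathcal O_a$ that contains $x$ contains $y$},
\]
and let $\tau'_a$ consist of its upsets. By Lemma~\ref{lem:chain}, the set $\up_ax:=\{y\mid x\preceq_ay\}$ is a $\tau_a$-neighbourhood of $x$. So every upset is $\tau_a$-open, that is, $\tau'_a\subseteq\tau_a$.

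Both strategies are legal in the new model. At a diamond this follows from $d_{\tau_a}Y\subseteq d_{\tau'_a}Y$. At a box, $x$ belongs to $\Int_a(Y(q,x)\cup\{x\})\in\mathcal O_a$, whence $\up_ax\subseteq Y(q,x)\cup\{x\}$.

The plays that follow these strategies are the same in the two models. So $\varphi$ stays true wherever it was true, and so does its negation.
\end{proof}

\paragraph{An example.}
On the real line let $\sem p=\{1/n\mid n\geq1\}$, so that $\Diamond p$ holds only at $0$. Let $G$ be the complement of $\sem p\cup\{0\}$. A suitable coarsening has $\up0=\mathbb R$, $\up(1/n)=G\cup\{1/n\}$, and $\up x=G$ for $x\in G$.

\paragraph{Kripke semantics.}
By Theorem~\ref{thm:coarse}, topological models and Alexandroff models satisfy the same sentences. By the translation~(\ref{eq:circ}), so do derivative models and weakly transitive Kripke models.

\section{The decision procedure}\label{sec:decide}

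\begin{definition}\em
A \emph{tree model} is a rooted tree in which each vertex carries a set of atoms and a \emph{kind}. The kinds are $0$ and the pairs $(a,=)$ and $(a,<)$ for $a\in\Ag$. The root has kind $0$. An \emph{$a$-step} leads from a vertex to a child of kind $(a,=)$ or $(a,<)$, or from a vertex of kind $(a,=)$ to its parent. We regard the tree as an Alexandroff model, with $\preceq_a$ the reflexive and transitive closure of the $a$-steps.
\end{definition}

\begin{proposition}\label{prop:tree}
If a sentence of size $m$ has an Alexandroff model, then it holds at the root of a tree model in which every vertex has at most $2m$ children. If it has a monadic model, then the kinds $(a,<)$ are not needed.
\end{proposition}

\begin{proof}
Let $\varphi$ hold at $x_0$, and fix a strategy as in Lemma~\ref{lem:nested}.

\smallskip\noindent{\bf i.~Witnesses.}
For each diamond node $q$ choose a well-ordering $<_q$ of $X$ in which every set $Y(q,x)$ is an initial segment. To obtain one, order the points by the first member of the chain that contains them, put the points in no member last, and break ties by any well-ordering.

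Let $S_a(x)$ consist of $x$ and, for each $\Diamond_a$-node $q$, the first two elements of $\up_ax$ in the order $<_q$ (or its only element). Write $x\sim_ay$ if $x\preceq_ay\preceq_ax$. If $q$ is a $\Diamond_a$-node, $y\sim_ax$, and $(q,y)$ is winning, then
\begin{equation}\label{eq:witness}
Y(q,y)\cap\bigl(S_a(x)\setminus\{y\}\bigr)\neq\emptyset.
\end{equation}
Indeed, $Y(q,y)$ meets $\up_ay\setminus\{y\}=\up_ax\setminus\{y\}$. Being an initial segment, it contains the $<_q$-least element of this set, which is one of the first two elements of $\up_ax$.

\smallskip\noindent{\bf ii.~The tree.}
We build the tree together with a map $\pi$ from its vertices to $X$. The root is mapped to $x_0$. Let $w$ be a vertex, and let $a$ be any agent such that $w$ is not of kind $(a,=)$. For each $y\in S_a(\pi w)\setminus\{\pi w\}$ we give $w$ a new child mapped to $y$. Its kind is $(a,=)$ if $y\sim_a\pi w$, and $(a,<)$ otherwise. Each vertex $w$ carries the atoms true at $\pi w$.

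Every diamond node accounts for at most two children of a vertex, which gives the bound $2m$. If the given model is monadic, no vertex of kind $(a,<)$ is created.

The classes of $\sim_a$ in the tree consist of one vertex that is not of kind $(a,=)$, the \emph{head} of the class, and its children of kind $(a,=)$. The map $\pi$ is injective on each class. We need two further facts.
\begin{enumerate}
\item[(A)] If $v\preceq_av'$ and $v\neq v'$, then $\pi v\preceq_a\pi v'$ and $\pi v\neq\pi v'$.
\item[(B)] If $w$ is the head of the class of $v$, then every $y\in S_a(\pi w)\setminus\{\pi v\}$ equals $\pi v'$ for some $v'\neq v$ with $v\preceq_av'$.
\end{enumerate}
For (A), note that $\pi$ is monotone along $a$-steps. If a sequence of $a$-steps from $v$ to $v'$ descends into a child of kind $(a,<)$, then $\pi v'$ is strictly above $\pi v$. Otherwise $v$ and $v'$ lie in one class, where $\pi$ is injective. For (B), take $v'$ to be $w$ or the child of $w$ created for $a$ and $y$.

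\smallskip\noindent{\bf iii.~The strategy.}
At a position $(q,v)$ with $(q,\pi v)$ winning, let Verifier copy her choice at $(q,\pi v)$. At a modal node this means that she chooses $\pi^{-1}(Y(q,\pi v))$. This is legal at boxes by (A), and at diamonds by (B) and eq.~(\ref{eq:witness}). Every resulting play is mapped by $\pi$ to a play that follows the original strategy and has the same priorities. Hence she wins from $\varphi$ at the root.
\end{proof}

\paragraph{Two-way automata.}
A two-way alternating parity automaton reads a full $k$-ary tree labelled by letters from an alphabet $\Sigma$. To a state and a letter it assigns a positive Boolean combination of pairs $(D,s)$, where $s$ is a state and $D\in\{\mathsf{up},\mathsf{stay},1,\dots,k\}$ is a direction. We use Vardi's theorem~\cite{Vardi}: emptiness of such an automaton with $n$ states can be decided in time exponential in a polynomial of $n+k+\log|\Sigma|$.

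\begin{proposition}\label{prop:aut}
It can be decided in time $2^{m^{O(1)}}$ whether a sentence $\varphi$ of size $m$ holds at the root of some tree model with at most $2m$ children per vertex. The same is true if the kinds $(a,<)$ are forbidden.
\end{proposition}

\begin{proof}
Put $k=2m$, and keep only the agents and atoms that occur in $\varphi$. We can fill up a tree model to a full $k$-ary tree with vertices of kind $0$. No step leads from an old vertex to a new one, so truth at the root is unaffected.

A letter is a triple $(i,\kappa,P)$ of an index $i\in\{1,\dots,k\}$, a kind $\kappa$ and a set $P$ of atoms. With $O(k)$ states the automaton checks that the root has kind $0$ and that every $i$-th child has index $i$. It also runs the evaluation game from the root, with the nodes of $\varphi$ as states. Literals are read off from $P$, and the other non-modal nodes use the direction $\mathsf{stay}$.

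For the modal nodes, observe that a walk from $v$ to $v'$ in a tree traverses every edge of the simple path from $v$ to $v'$ in the direction of that path. So $v\preceq_av'$ and $v\neq v'$ hold iff some nonempty walk of $a$-steps leads from $v$ to $v'$ without ever reversing its previous step.

For $q=\Diamond_aq'$ we add states $q^{\downarrow},q^1,\dots,q^k$, which record the previous step of such a walk. At a letter $(i,\kappa,P)$ and for a set $E$ of forbidden directions, put
\[
\mathsf{walk}(E):=\bigvee_{j\in\{1,\dots,k\}\setminus E}(j,q^{\downarrow})\ \vee\ (\mathsf{up},q^i),
\]
where the last disjunct is present only if $\kappa=(a,=)$ and $\mathsf{up}\notin E$. The transitions are
\begin{align*}
\delta(q)&=\mathsf{walk}(\emptyset),\\
\delta(q^j)&=(\mathsf{stay},q')\vee\mathsf{walk}(\{j\}),\\
\delta(q^{\downarrow})&=
\begin{cases}
(\mathsf{stay},q')\vee\mathsf{walk}(\{\mathsf{up}\})&\text{if }\kappa\in\{(a,=),(a,<)\},\\
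\mathsf{false}&\text{otherwise.}
\end{cases}
\end{align*}
For $q=\Box_aq'$ we use the dual transitions. The new states have priorities larger than those of $\varphi$, odd for diamonds and even for boxes.

The player who conducts a walk thus loses by making an illegal step or by never stopping. Finite walks do not affect the winner of a play that visits nodes of $\varphi$ infinitely often. So at a diamond Verifier in effect chooses some $v'\neq v$ with $v\preceq_av'$, and at a box Falsifier does. This is the usual evaluation game on a Kripke model. Hence the automaton accepts exactly the codes of tree models whose root satisfies $\varphi$.

It has $O(m^2)$ states and $2^{O(m)}$ letters, so Vardi's theorem gives the bound. To forbid the kinds $(a,<)$, omit them from the alphabet.
\end{proof}

\begin{theorem}[Decidability]\label{thm:main}
Satisfiability for the polytopological $\mu$-calculus is in \EXP\ over each of the following classes: topological models, derivative models, weakly transitive Kripke models, and monadic models. The set of agents may be part of the input. With two or more agents all four problems are \EXP-complete, already for polytopological {\bf PDL}.
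\end{theorem}

\begin{proof}
For topological models the upper bound follows from Theorem~\ref{thm:coarse} and Propositions~\ref{prop:tree} and~\ref{prop:aut}. The translation~(\ref{eq:circ}) then covers derivative models and weakly transitive Kripke models. A tree model without the kinds $(a,<)$ is monadic, which covers the last class.

For the lower bound, two-agent {\bf S4} and {\bf S5} with common knowledge have \EXP-complete satisfiability problems~\cite{HM}. Translate the knowledge of $a$ as $[a^*]$, and common knowledge as $C$. The truth of a translated formula depends only on the topologies. By Theorem~\ref{thm:coarse}, it is satisfiable in any one of the first three classes iff the original formula is satisfiable over preorders. It has a monadic model iff the original formula is satisfiable over equivalence relations.
\end{proof}

\section{The undecidability of the group operators}\label{sec:undec}

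\paragraph{Weakly transitive closure.}
If $\sem\alpha$ preserves finite unions, then the sets $Z$ with $\sem\alpha Z\subseteq Z$ are the closed sets of a topology $\tau_\alpha$, whose closure operator is $\sem{\alpha^*}$. By induction this applies to all programs, including those introduced below. The weakly transitive closure $\alpha^\sharp$ is proposed in~\cite{DF} without a formal definition. There are two natural readings:
\[
\sem{\alpha^\sharp}Y=d_{\tau_\alpha}Y
\qquad\text{and}\qquad
\sem{\alpha^\sharp}Y=d_{\tau_\alpha}Y\cup\sem\alpha Y.
\]
The second is the least derivative operator above $\sem\alpha$. All our statements hold for both.

\paragraph{Joins.}
The program $a\sqcup b$ refers to the topology generated by $\tau_a\cup\tau_b$, which represents the pooled evidence of the two agents, cf.~\cite{BGG}. Following~\cite{DF}, it may denote either the closure operator or the Cantor derivative of this topology. Again our statements hold for both.

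\begin{lemma}\label{lem:restrict}
In either extension, if $C\theta\wedge\psi$ has a derivative model, then $\psi$ holds at some point of a derivative model in which $\theta$ holds everywhere.
\end{lemma}

\begin{proof}
The set $X_0=\sem{C\theta}$ is contained in $\sem\theta$ and is open in every $\tau_a$. Give it the operators $Y\mapsto d_aY\cap X_0$, and write $\sem\cdot_0$ for the resulting semantics. It suffices to show
\[
\sem\alpha Y\cap X_0=\sem\alpha_0(Y\cap X_0)
\]
for all programs $\alpha$. For agents this follows from $d_a(X\setminus X_0)\subseteq X\setminus X_0$. For joins it holds because $X_0$ is open in the join, and joins commute with passing to a subspace. Composition and union are immediate. For $\alpha^*$ use induction on the ordinal approximations of the fixed point. The case of $\alpha^\sharp$ follows, since $x\in d_{\tau_\alpha}Y$ iff $x\in\sem{\alpha^*}(Y\setminus\{x\})$.
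\end{proof}

\paragraph{Blocks and involutions.}
The next two lemmas extend an argument of~\cite[Section~5]{DF}, which treats two labels and an atomic program. A set $P$ is \emph{discrete} if $P\cap d_\tau P=\emptyset$.

\begin{lemma}\label{lem:block}
Let a space be partitioned into sets $P_g$, each of them dense and discrete. Then its topology is generated by a partition into open \emph{blocks}, each of which contains exactly one point of every $P_g$.
\end{lemma}

\begin{proof}
Let $x\in P_g$, and choose an open set $U$ with $U\cap P_g=\{x\}$. By density, every nonempty open subset of $U$ contains $x$. Given $y,y'\in U\cap P_h$, choose open sets $V,V'\subseteq U$ with $V\cap P_h=\{y\}$ and $V'\cap P_h=\{y'\}$. The set $V\cap V'$ contains $x$, so it meets $P_h$, and therefore $y=y'$.

Thus $U$ has exactly one point in each $P_h$. By density it has no proper nonempty open subset. So any two such sets $U$ are equal or disjoint, and they form a base.
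\end{proof}

For a program $\alpha$ and formulas $e_0,e_1$ put
\[
\mathsf{Inv}(\alpha):=\neg(e_0\wedge e_1)\wedge\bigwedge_{i=0,1}
\Bigl(e_i\to[\alpha]e_{1-i}\wedge\dia\alpha\top\wedge[\alpha^\sharp]\neg e_i\Bigr).
\]
We write the action of a permutation $\sigma$ on a point $x$ as $x\sigma$.

\begin{lemma}\label{lem:inv}
Suppose that $\mathsf{Inv}(\alpha)$ holds everywhere in a derivative model, and let $M=\sem{e_0\vee e_1}$. There is an involution $\sigma$ of $M$ such that, for all $x\in M$ and $Y\subseteq X$,
\[
x\in\sem\alpha Y\quad\Longleftrightarrow\quad x\sigma\in Y.
\]
\end{lemma}

\begin{proof}
The conjuncts $[\alpha]e_{1-i}$ make $M$ open in $\tau_\alpha$. Together with $\dia\alpha\top$ they give $\sem{e_i}\subseteq\sem\alpha\sem{e_{1-i}}$, so both sets $\sem{e_i}$ are dense in $M$. The conjuncts $[\alpha^\sharp]\neg e_i$ make them discrete. By Lemma~\ref{lem:block}, $M$ splits into $\tau_\alpha$-open blocks $\{x,x\sigma\}$ of two points.

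Since the block of $x$ is open, $x\notin\sem\alpha(X\setminus\{x,x\sigma\})$. The conjunct $[\alpha]e_{1-i}$ gives $x\notin\sem\alpha\{x\}$. On the other hand $x\in\sem\alpha X$. The claim follows because $\sem\alpha$ preserves finite unions.
\end{proof}

\paragraph{Tilings.}
A \emph{tile system} is a finite set $T$ with relations $H,V\subseteq T\times T$. A \emph{tiling} of $\mathbb Z^2$ or $\mathbb N^2$ is a map $f$ into $T$ with $(f(i,j),f(i+1,j))\in H$ and $(f(i,j),f(i,j+1))\in V$ for all $i,j$. It is undecidable whether a system tiles $\mathbb Z^2$~\cite{Berger}. It is $\Sigma^1_1$-complete whether a system tiles $\mathbb N^2$ with a given tile $t_0$ occurring infinitely often in the first row~\cite{Harel}.

We use the tiles as fresh atoms. For operations $\mathsf H,\mathsf V$ on formulas, let $\mathsf{Tile}(\mathsf H,\mathsf V)$ say that exactly one tile holds and that
\[
\bigwedge_{t\in T}\Bigl(t\to\mathsf H\bigl(\textstyle\bigvee_{(t,t')\in H}t'\bigr)\wedge\mathsf V\bigl(\textstyle\bigvee_{(t,t')\in V}t'\bigr)\Bigr).
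\]

\begin{theorem}\label{thm:sharp}
With two agents, satisfiability for polytopological {\bf PDL} with weakly transitive closure is $\Sigma^1_1$-hard. This holds over every class of derivative models that includes the Alexandroff models given by two partial orders. In particular, the valid formulas of such a class are not recursively enumerable.
\end{theorem}

\begin{proof}
For $i=1,2,3$ let $\alpha_i:=a^i;b^{4-i}$, where powers denote repeated composition. Let $e_0,e_1$ be atoms, and put
\begin{gather*}
h:=\alpha_1;\alpha_2,\qquad v:=\alpha_3;\alpha_2,\\
\theta:=\mathsf{Inv}(\alpha_1)\wedge\mathsf{Inv}(\alpha_2)\wedge\mathsf{Inv}(\alpha_3)\wedge\mathsf{Inv}(\alpha_1;\alpha_2;\alpha_3).
\end{gather*}
We show that
\begin{equation}\label{eq:recur}
C\theta\ \wedge\ e_0\ \wedge\ [h^*;v^*]\,\mathsf{Tile}(\dia h,\dia v)\ \wedge\ [h^*]\dia{h^*}t_0
\end{equation}
is satisfiable iff there is a tiling of $\mathbb N^2$ with $t_0$ infinitely often in the first row.

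\smallskip\noindent{\bf i.~From a model to a tiling.}
By Lemma~\ref{lem:restrict} we may assume that $\theta$ holds everywhere. Lemma~\ref{lem:inv} gives involutions $\sigma_1,\sigma_2,\sigma_3$ of $M$ for the programs $\alpha_i$. Applied to $\alpha_1;\alpha_2;\alpha_3$, it shows that $\sigma_1\sigma_2\sigma_3$ is an involution too. Thus $\sigma_1\sigma_2\sigma_3=\sigma_3\sigma_2\sigma_1$, and
\[
(\sigma_1\sigma_2)(\sigma_3\sigma_2)=(\sigma_3\sigma_2)(\sigma_1\sigma_2).
\]
So $h$ and $v$ act on $M$ as commuting permutations, and on $M$ their stars denote ordinary finite iteration. If (\ref{eq:recur}) holds at $x_0$, then the tiles at the points $x_0(\sigma_1\sigma_2)^i(\sigma_3\sigma_2)^j$ form the required tiling.

\smallskip\noindent{\bf ii.~From a tiling to a model.}
Let $M=\mathbb Z^2\times\{0,1\}$, with $e_\varepsilon$ true exactly on $\mathbb Z^2\times\{\varepsilon\}$. Put
\[
(z,\varepsilon)\sigma_i:=(u_i-z,\,1-\varepsilon),\qquad u_1=(-1,0),\quad u_2=(0,0),\quad u_3=(0,-1).
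\]
The maps $\sigma_i$ and $\sigma_1\sigma_2\sigma_3$ are involutions that change $\varepsilon$. The maps $\sigma_1\sigma_2$ and $\sigma_3\sigma_2$ translate $z$ by $(1,0)$ and $(0,1)$ respectively.

For each $x\in M$ and each $i$ add a directed path from $x$ to $x\sigma_i$ through three new points. It consists of $i$ edges labelled $a$ followed by $4-i$ edges labelled $b$. Let $\preceq_a$ and $\preceq_b$ be the reflexive and transitive closures of the two sets of edges. No $a$-edge enters $M$ and no $b$-edge leaves it, so both are partial orders.

Consider a run of $a^j;b^{4-j}$ from $x\in M$. Every step moves strictly upwards in the corresponding order, so the run stays on one of the three paths out of $x$, say the $i$-th. This requires $j\leq i$ and $4-j\leq4-i$. Hence $i=j$, and the run ends at $x\sigma_j$.

Each of the four programs $\alpha$ in $\theta$ therefore leads from $x\in M$ exactly to its image $x'$ under the corresponding involution. The least $\tau_\alpha$-neighbourhood of $x$ is $\{x,x'\}$. So $\theta$ holds on $M$ under either reading of $\sharp$, and it holds trivially at the new points. Place the given tiling on $\mathbb N^2\times\{0\}$. Then (\ref{eq:recur}) holds at $((0,0),0)$.
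\end{proof}

\paragraph{Three agents.}
The last proof applies $\sharp$ to compositions. With a third agent it suffices to apply it to unions of two agents, which gives the derivative version of common knowledge suggested in~\cite{DF}. The same construction handles joins. In both cases we force the relations of the reflection group of the hexagonal lattice.

\begin{theorem}\label{thm:three}
Take three agents $1,2,3$, with the modalities $\dia i$ and common knowledge $C$. Satisfiability is undecidable after adding either
\begin{enumerate}
\item the modalities $\dia{i\sqcup j}$ for $i\neq j$, or
\item the modalities $\dia{(i\cup j)^\sharp}$ for $i\neq j$.
\end{enumerate}
This holds over every class of derivative models that includes the monadic models.
\end{theorem}

\begin{proof}
Let $g_1,g_2,g_3$ be the transpositions $(12),(23),(13)$ of the symmetric group $S_3$. Any two of them generate $S_3$. Take an atom $p_g$ for each $g\in S_3$. Let $\mathsf{Part}$ say that exactly one $p_g$ holds, and call this $g$ the \emph{label} of the point. Below, $(i,j,k)$ ranges over the permutations of $(1,2,3)$. In the two cases put
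\begin{align*}
\theta_1&:=\mathsf{Part}\wedge\bigwedge_{g,(i,j,k)}\Bigl(p_g\to[i]\neg p_g\wedge\dia{i\sqcup j}p_{gg_k}\Bigr),\\
\theta_2&:=\mathsf{Part}\wedge\bigwedge_{g,(i,j,k)}\Bigl(p_g\to[k]p_{gg_k}\wedge\dia k\top\wedge[(i\cup j)^\sharp]\neg p_g\Bigr).
\end{align*}
Define $\mathsf N_k\varphi:=\bigvee_g\bigl(p_g\wedge\dia{i\sqcup j}(p_{gg_k}\wedge\varphi)\bigr)$ in the first case, and $\mathsf N_k\varphi:=\dia k\varphi$ in the second. We first show that if $\theta_1$, respectively $\theta_2$, holds everywhere, then there are permutations $\sigma_1,\sigma_2,\sigma_3$ of $X$ with
\begin{equation}\label{eq:coxeter}
\sigma_k^2=1,\qquad(\sigma_j\sigma_k)^3=1,\qquad
x\in\sem{\mathsf N_k\varphi}\iff x\sigma_k\in\sem\varphi.
\end{equation}

\smallskip\noindent{\bf i.~Joins.}
Each $\sem{p_g}$ is $\tau_i$-discrete. Since the join refines $\tau_i$, the set $\sem{p_g}$ lies in the $\tau_i$-closure of $\sem{p_{gg_k}}$ for both $k\neq i$. These two transpositions generate $S_3$, so every $\sem{p_g}$ is $\tau_i$-dense. By Lemma~\ref{lem:block}, each $x$ lies in a $\tau_i$-block $B_i(x)$ that has exactly one point of each label.

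The least neighbourhood of $x$ in the join of $\tau_i$ and $\tau_j$ is $B_i(x)\cap B_j(x)$. If $x$ has label $g$, then by $\theta_1$ this set contains a point with label $gg_k$. That point is unique, and we call it $x\sigma_k$. This gives the last part of~(\ref{eq:coxeter}).

Both $\sigma_j$ and $\sigma_k$ map each $\tau_i$-block into itself. When the block is identified with $S_3$ by the labels, they act as right multiplication by $g_j$ and $g_k$. This gives the two equations.

\smallskip\noindent{\bf ii.~Weakly transitive closures.}
Let $e_0$ and $e_1$ say that the label is even and odd respectively. We have $\sem{k^\sharp}Y\subseteq\sem kY$ by eq.~(\ref{eq:loops}), so $\mathsf{Inv}(k)$ holds everywhere. Lemma~\ref{lem:inv} gives involutions $\sigma_k$ of $X$ that satisfy the last part of~(\ref{eq:coxeter}). By $\theta_2$, the map $\sigma_k$ multiplies labels on the right by $g_k$.

The least $\tau_{j\cup k}$-neighbourhood of $x$ is its orbit under $\sigma_j$ and $\sigma_k$. By $\theta_2$, no other point of this orbit has the label of $x$. The point $x(\sigma_j\sigma_k)^3$ has that label, so it equals $x$.

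\smallskip\noindent{\bf iii.~From a model to a tiling.}
Let $\theta$ be $\theta_1$ or $\theta_2$, and consider
\begin{equation}\label{eq:plane}
C\bigl(\theta\wedge\mathsf{Tile}(\mathsf N_1\mathsf N_2\mathsf N_1\mathsf N_3,\ \mathsf N_2\mathsf N_3\mathsf N_2\mathsf N_1)\bigr).
\end{equation}
If this is satisfiable, then by Lemma~\ref{lem:restrict} the formula under $C$ holds everywhere in some nonempty model. Put $h=\sigma_1\sigma_2\sigma_1\sigma_3$ and $v=\sigma_2\sigma_3\sigma_2\sigma_1$. By~(\ref{eq:coxeter}),
\begin{align*}
hv&=\sigma_1\sigma_2\sigma_1(\sigma_3\sigma_2)^2\sigma_1=(\sigma_1\sigma_2)^2\sigma_3\sigma_1=\sigma_2\sigma_1\sigma_3\sigma_1,\\
vh&=\sigma_2\sigma_3\sigma_1\sigma_3=\sigma_2\sigma_1\sigma_3\sigma_1.
\end{align*}
So for any point $x$, the tiles at the points $xh^mv^n$ with $m,n\in\mathbb Z$ form a tiling of $\mathbb Z^2$.

\smallskip\noindent{\bf iv.~From a tiling to a model.}
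Let $W$ be the group of affine maps of $\mathbb R^3$, under ordinary composition, generated by
\[
s_1(x,y,z)=(y,x,z),\qquad s_2(x,y,z)=(x,z,y),\qquad s_3(x,y,z)=(z+1,y,x-1).
\]
Label each element by its linear part. This is a homomorphism $W\to S_3$ with $s_k\mapsto g_k$. Any two generators have a common fixed point, so the subgroup $W_i$ generated by $s_j$ and $s_k$ is mapped isomorphically onto $S_3$.

Take $W$ as the set of points. In the first case let the blocks of $\tau_i$ be the cosets $wW_i$. Each has one point of every label, and $ws_k\in wW_i\cap wW_j$, so $\theta_1$ holds everywhere. In the second case let the blocks of $\tau_k$ be the pairs $\{w,ws_k\}$. Then the blocks of $\tau_{j\cup k}$ are the cosets $wW_i$, so $\theta_2$ holds everywhere. Both models are monadic, and in both $w\sigma_k=ws_k$.

The elements $s_1s_2s_1s_3$ and $s_2s_3s_2s_1$ are the translations by $(-1,0,1)$ and $(1,-1,0)$. They are a basis of a subgroup $L\cong\mathbb Z^2$. Copy the given tiling onto each coset $wL$. Then (\ref{eq:plane}) holds.
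\end{proof}

\paragraph{Note on the join of two topologies.}
Theorem~\ref{thm:coarse} does not extend to joins, even for two agents. Read $a\sqcup b$ as a derivative and consider
\[
p\wedge[b]\neg p\wedge\dia b\Bigl(q\wedge[a]\neg q\wedge\dia{a\sqcup b}\bigl(\dia aq\wedge\dia bp\wedge\neg\dia{a\sqcup b}q\bigr)\Bigr).
\]
Suppose that it holds at a point $o$ of an Alexandroff model, with witnesses $u$ for the outer $\dia b$ and $y\neq u$ for the outer $\dia{a\sqcup b}$. The only $q$-point in $\up_au$ is $u$, and the only $p$-point in $\up_bo$ is $o$. Hence $y\preceq_au$ and $y\preceq_bo\preceq_bu$. So $y$ satisfies $\dia{a\sqcup b}q$, a contradiction.

The formula does have a topological model. Take points $o$, $u_n$ and $y_n$ for $n\in\mathbb N$, with $p$ true at $o$ and $q$ true at the $u_n$. Let $\tau_a$ have the blocks $\{o\}$ and $\{u_n,y_n\}$. Let the nonempty $\tau_b$-open sets be the cofinite sets that contain $o$ and contain $y_n$ whenever they contain $u_n$. In the join, $y_n$ is isolated and the least neighbourhood of $u_n$ is $\{u_n,y_n\}$. So the formula holds at $o$.

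\section{Conclusion and further questions}

Fixed point logic over several topologies has the same complexity as the ordinary $\mu$-calculus, although it lacks the finite model property. A derivative can say that a point is the only one of its sort in a neighbourhood. As long as such statements concern one agent at a time, the neighbourhoods can be arranged in a tree. Joins and weakly transitive closures let the same statements close cycles that involve several agents, and these cycles generate a grid. The following questions are not settled here.
\begin{itemize}
\item {\bf Two agents.} Theorem~\ref{thm:three} uses three agents. We do not know whether the logic of two topologies and their join is decidable. By the note above, Alexandroff models do not suffice for it.
\item {\bf Axioms.} Theorem~\ref{thm:main} gives an algorithm but no proof system. For one topology, weak transitivity and Kozen's fixed point rules are complete~\cite{BBF}. Our arguments do not show whether they remain complete for several.
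\item {\bf Finite spaces.} The tree models of Section~\ref{sec:decide} are in general infinite, so satisfiability in finite spaces needs a separate argument.
\end{itemize}

\end{document}
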